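# The two-exciton recombination line at arbitrary interaction strength and optical sum rules for the exciton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the emission spectrum of Bose-condensed excitons illuminated at frequency $\omega$, near the line $2\Omega_--\omega$ of phonon-assisted coherent two-exciton recombination. Here $\Omega_-$ is the frequency of the phonon replica of the condensate. The calculation is of first order in the light intensity. It holds at any temperature and any strength of the exciton interaction, provided that connected correlations decay in time. The complex amplitude of the line is the product of the causal and retarded anomalous Green's functions, rather than the squared modulus of the causal one. The line is always a peak for $\omega<\Omega_-$. For $\omega>\Omega_-$ it must become a dip in some range of frequencies, contrary to the existing theory. Two sum rules express the condensate density through the spectrum: one gives $n_0/n$ at $T=0$, and the other gives $n_0/n_s$ at any $T<T_c$. For a dilute gas the signal is linear in the Bose occupation number and is doubled in a narrow forward cone. Outside this cone we also obtain its dependence on the light intensity to all orders.

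## 1. Introduction

Optical evidence for Bose condensation of excitons is hard to obtain from the luminescence line shape alone [1,2]. A more specific property of an interacting condensed gas is that the anomalous averages $\langle Q_pQ_{-p}\rangle$ of the exciton operators do not vanish.

Lozovik and Poushnov [3,4] proposed a way to see them. Light of frequency $\omega$ stimulates the recombination of one exciton, its partner recombines spontaneously, and two optical phonons of frequency $\omega_0^s$ take up the recoil. A line then appears at $\omega'=2\Omega_--\omega$, where $\Omega_-=\Omega-\omega_0^s$ and $\Omega$ is the recombination frequency of a condensate exciton.

They calculated the rate of this process for a dilute gas, at $T=0$ in Ref. 3 and at $T>0$ in Ref. 4. Since the line lies on top of the ordinary luminescence, they subtracted a kinetic estimate of the part already contained in that luminescence. Their conclusion was that a positive excess, between one half and all of the two-photon rate, remains at every detuning.

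Related work deals with photon counting [5], stimulated backscattering and multiphoton emission [6], squeezed light from bilayers [7], and collective photon–phonon decay of the condensate [8]. The most recent treatment known to us [9] expresses a two-photon coincidence rate through the squared modulus of the causal anomalous function, and evaluates it by quantum hydrodynamics. We know of no direct calculation of the spectrum in the experiment of Refs. 3 and 4. Nor do we know of a relation between this spectrum and the condensate density that survives beyond weak interaction.

Both are obtained here. We use the closed-time-path technique [10], which is standard for spontaneous emission from driven systems [11]. It requires no subtraction by hand, and it changes both the sign and the temperature dependence of the predicted signal.

Section 2 derives the shape of the line without expanding in the exciton interaction. Section 3 proves that a dip must occur and derives the sum rules. Section 4 treats the dilute gas, including strong illumination, and compares the results with Ref. 4. Section 5 discusses the conditions of observation.

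## 2. Emission spectrum in the presence of the incident light

We set $\hbar=k_B=1$ and write $\sum_p$ for $\int d^3p/(2\pi)^3$. The excitons form a homogeneous, isotropic, three-dimensional gas of spinless bosons of mass $m$ and density $n$, with a short-range interaction. The gas is in a time-reversal-invariant equilibrium state at temperature $T$. The field $\psi({\bf r},t)$ evolves with the grand canonical Hamiltonian, and $\langle\psi\rangle=\sqrt{n_0}$ is real.

We keep the resonant term of the effective Hamiltonian of Ref. 4, with a momentum-independent matrix element ${\bf f}$:

$$
H_{\rm int}=\sum_{\text{modes }k}L_kc_k^+e^{i(\omega_k-\Omega_-)t}J_k(t)+{\rm H.c.},\qquad
J_k(t)=\int d^3r\,e^{-i{\bf kr}}\psi({\bf r},t)\,b^+({\bf r},t). \tag{1}
$$

Here $c_k^+$ creates a photon, and $|L_k|^2=2\pi\omega_k|{\bf e}^*{\bf f}|^2$ for unit quantization volume. As in Ref. 4, the optical phonons are free, dispersionless and initially absent. We give them a small damping $\gamma$:

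$$
\langle b({\bf r},t)b^+({\bf r}',t')\rangle=\delta({\bf r}-{\bf r}')e^{-\gamma|t-t'|},\qquad \langle b^+b\rangle=0. \tag{2}
$$

Let $({\bf k},\omega)$ label the incident light and $({\bf k}',\omega')$ the detected photon. We write

$$
\nu=\omega-\Omega_-\neq0,\qquad \nu'=\omega'-\Omega_-,\qquad \Delta=\nu+\nu',\qquad {\bf q}={\bf k}-{\bf k}'\ne0 .
$$

An incident wave of intensity $I$ adds the term $H_1=\lambda e^{i\nu t}J_k+{\rm H.c.}$, with $\lambda^2=2\pi|{\bf e}^*{\bf f}|^2I/c$. To lowest order in $L_{k'}$, a volume $V$ emits into the mode ${\bf k}'$ at the rate $|L_{k'}|^2Vw(\nu')$, where

$$
w(\nu')=2\,{\rm Re}\int_0^\infty dt\,e^{-i\nu't}K(t),\qquad
K(t)=\frac1V\Big\langle T_C\,J_{k'}^+(t_-)J_{k'}(0_+)\,e^{-i\int_CH_1dt'}\Big\rangle . \tag{3}
$$

The subscripts $+$ and $-$ denote the forward and backward branches of the contour $C$. Without the incident light, $\int w\,d\nu'/2\pi=n$.

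### Anomalous functions

Let $\varphi({\bf R},t)=\langle\psi({\bf R},t)\psi(0,0)\rangle-n_0$. Time reversal, inversion and stationarity give $\varphi({\bf R},-t)=\varphi({\bf R},t)^*$. Suppressing ${\bf R}$, we define the retarded, unordered and time-ordered transforms

$$
F(\nu)=-i\int_0^\infty dt\,e^{i\nu t}[\varphi(t)-\varphi(-t)],\qquad
S(\nu)=\int dt\,e^{i\nu t}\varphi(t),\qquad
M(\nu)=\int dt\,e^{i\nu t}\varphi(|t|). \tag{4}
$$

Then $S$ is real, and

$$
F(-\nu)=F(\nu)^*,\qquad S(\nu)-S(-\nu)=-2\,{\rm Im}F(\nu),\qquad M(\nu)=iF(\nu)+S(-\nu).
$$

In equilibrium $S(-\nu)=e^{-\nu/T}S(\nu)$. With $N=N(\nu)=(e^{\nu/T}-1)^{-1}$, it follows that

$$
M=iF^c,\qquad F^c=(1+N)F-NF^*,\qquad M-S=iF^* . \tag{5}
$$

The function $F^c$ is the causal anomalous function used in Ref. 4.

### The term linear in the intensity

Expand Eq. (3) to order $\lambda^2$. The phonon operators can be contracted in two ways, direct and exchange. This gives, for any exciton interaction,

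$$
\begin{aligned}
\delta K(t)=-\frac{\lambda^2}{V}\int d^3r\,d^3r'\int_Cdt_1\int_Cdt_2\;&e^{i\nu(t_2-t_1)}\\
\times\Big\{&\theta_C(t_1,t_2)\,e^{-\gamma t-\gamma|t_1-t_2|}\,
\langle T_C\psi^+({\bf r},t_-)\psi({\bf r},0_+)\psi^+({\bf r}',t_1)\psi({\bf r}',t_2)\rangle\\
+\,&\theta_C(t_-,t_2)\,\theta_C(t_1,0_+)\,e^{-\gamma|t-t_2|-\gamma|t_1|}\,e^{i{\bf q}({\bf r}-{\bf r}')}\\
&\quad\times\langle T_C\psi^+({\bf r}',t_-)\psi({\bf r},0_+)\psi^+({\bf r},t_1)\psi({\bf r}',t_2)\rangle\Big\}.
\end{aligned}\tag{6}
$$

Here $\theta_C(a,b)=1$ if $a$ follows $b$ on the contour, and is zero otherwise.

By *the line* we mean the part of $\delta w$ that varies on the scale $\Delta\sim\gamma$ and is of order $1/\gamma$ as $\gamma\to0$. Everything else is background.

We make one assumption about the correlations of the gas, namely that they cluster in time. Precisely, we assume that the connected exciton correlators, integrated over coordinates as in Eq. (6), are regular functions of frequency near $\nu'=-\nu\neq0$. Thus quasiparticles of nonzero energy are damped, and the connected four-point function has no pole or $\delta$-function in the total frequency of the pair $\psi\psi$. This is the usual property of a pure phase, and it holds in any Gaussian theory with damping. We do not prove it for a particular interaction.

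Appendix A shows that, under this assumption, only one term in the expansion of Eq. (6) in connected correlators contributes to the line. It is the product $\langle\psi^+\psi^+\rangle\langle\psi\psi\rangle$ of two full anomalous functions.

The line is determined by times $t\sim1/\gamma$, long compared with the exciton correlation times. In the term just selected, $t_2$ is then close to $0$ and $t_1$ is close to $t$. The two contractions in Eq. (6) behave in the same way:

- The damping factors reduce to $e^{-2\gamma t}$.
- The step functions force $t_2$ onto the forward branch and allow $t_1$ on either branch.
- The integral over $t_2$ gives $M({\bf R},\nu)$, where ${\bf R}={\bf r}-{\bf r}'$.
- The integral over $t_1$ gives $e^{-i\nu t}S^*$ on the forward branch and $-e^{-i\nu t}M^*$ on the backward branch.

Therefore

$$
\delta K(t)\to\lambda^2e^{-i\nu t-2\gamma t}\int d^3R\,(1+\cos{\bf qR})\,\big(|M|^2-MS^*\big). \tag{7}
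$$

By Eq. (5), $M(M-S)^*=F^cF$. Substituting in Eq. (3), we obtain the main result:

$$
\boxed{\;\delta w(\nu')=2\lambda^2\,\frac{2\gamma Z'+\Delta\,Z''}{\Delta^2+4\gamma^2}+\text{background},\;} \tag{8}
$$

$$
\boxed{\;Z(\nu)=Z'+iZ''=\int d^3R\,(1+\cos{\bf qR})\,F^c({\bf R},\nu)F({\bf R},\nu)=(1+N)\,\Phi-N\,\Psi ,\;} \tag{9}
$$

where

$$
\Phi(\nu)=\int d^3R\,(1+\cos{\bf qR})\,F^2,\qquad
\Psi(\nu)=\int d^3R\,(1+\cos{\bf qR})\,|F|^2\ \ge|\Phi| . \tag{10}
$$

The line has a Lorentzian part of area $\int\delta w\,d\nu'/2\pi=\lambda^2Z'$ and a dispersive part proportional to $Z''$. Integrating over the final photon states and dividing by the flux $I/\omega$ gives the observable cross section

$$
d\sigma_{\rm obs}=V\,\frac{\omega\,\omega'^3}{c^4}\,|{\bf e}^*{\bf f}|^2\,|{\bf e}'^*{\bf f}|^2\,Z'(\nu)\,do' . \tag{11}
$$

The term $|M|^2$ in Eq. (7) reproduces the pair-emission cross section, Eq. (13) of Ref. 4. The term $-MS^*$ is the interference of the ordinary luminescence amplitude with its correction of order $\lambda^2$. It falls at the same frequency, and it can be the larger of the two.

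### General properties

We have $N(-\nu)=-1-N(\nu)$, $\Phi(-\nu)=\Phi(\nu)^*$ and $\Psi(-\nu)=\Psi(\nu)$. Hence

$$
Z(-\nu)=(1+N)\Psi-N\Phi^*, \tag{12}
$$

where all functions on the right are taken at $\nu$. For $\nu>0$, Eqs. (9), (10) and (12) imply

$$
Z'(-\nu)\ge\Psi(\nu),\qquad Z''(-\nu)=e^{-\nu/T}Z''(\nu). \tag{13}
$$

So for $\omega<\Omega_-$ the line is a peak whenever $F\ne0$ at that detuning. The dispersive parts at opposite detunings measure the exciton temperature, independently of the interaction. In the normal state $F=0$, and there is no line.

## 3. Sum rules for the condensate density

Equations (9) and (12) can be solved for $\Phi$:

$$
{\rm Re}\,\Phi(\nu)=\frac{Z'(\nu)+e^{-\nu/T}Z'(-\nu)}{1+e^{-\nu/T}},\qquad
{\rm Im}\,\Phi(\nu)=Z''(\nu)-Z''(-\nu). \tag{14}
$$

Thus the spectrum determines a function that is analytic in the upper half-plane of frequency $z$. In momentum space,

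$$
\Phi(z)=\sum_pF_p(z)\,[F_p(z)+F_{p+q}(z)].
$$

Dispersion relations for powers of a response function are a known device in optics [12]. The usual sum rules for a condensate [13] are linear in the spectral functions, whereas those below are quadratic.

Far above the interaction scales, $F_p(z)\simeq\Sigma^{02}/[(p^2/2m)^2-z^2]$ with a bounded anomalous self-energy $\Sigma^{02}$. Hence $z\Phi(z)\to0$ as $|z|\to\infty$. At small $z$ the sound poles of $F_p$ give $\Phi=O(1/z)$.

We can therefore integrate $z^2\Phi/(z^2+\eta^2)$ and $z\Phi/(z^2+\eta^2)$ along the real axis and close the contour around $z=i\eta$. For every $\eta>0$ this gives

$$
\int_0^\infty d\nu\,\frac{\nu^2}{\nu^2+\eta^2}\;\frac{Z'(\nu)+e^{-\nu/T}Z'(-\nu)}{1+e^{-\nu/T}}=-\frac{\pi}{2}\,\eta\,\Phi(i\eta), \tag{15}
$$

$$
\int_0^\infty d\nu\,\frac{\nu}{\nu^2+\eta^2}\,\big[Z''(\nu)-Z''(-\nu)\big]=\frac{\pi}{2}\,\Phi(i\eta). \tag{16}
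$$

### The dip is unavoidable

The function $F({\bf R},i\eta)$ is real. By Eq. (10), $\Phi(i\eta)>0$ for some $\eta$ unless $F$ vanishes identically. In an interacting condensed gas it does not, by Eq. (19) below.

The right side of Eq. (15) is then negative, while $Z'(-\nu)\ge0$ by Eq. (13). Consequently, *at every temperature below $T_c$, including $T=0$, there is a range of incident frequencies $\omega>\Omega_-$ in which the line is a dip.* An excess that is positive at all detunings, as in Eq. (41) of Ref. 4, is incompatible with causality.

### Zero temperature

We use the theorem of Gavoret and Nozières [14], which is valid at any interaction strength. As $p,\eta\to0$,

$$
F_p(i\eta)\simeq\frac{n_0m}{n}\,\frac1{p^2+\eta^2/c_s^2}, \tag{17}
$$

where $c_s$ is the sound velocity. In three dimensions the leading correction is only logarithmic [15].

Rescale $p$ by $\eta$ and use $\sum_p(p^2+\kappa^2)^{-2}=1/(8\pi\kappa)$. Then

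$$
\eta\sum_pF_p(i\eta)^2\to\Big(\frac{n_0m}{n}\Big)^2\frac{c_s}{8\pi}.
$$

The sum $\sum_pF_pF_{p+q}$ stays finite for $q\neq0$, so it drops out after multiplication by $\eta$. Equation (15) becomes

$$
\boxed{\;\int_0^\infty Z'(\nu)\,d\nu=-\frac{m^2c_s}{16}\Big(\frac{n_0}{n}\Big)^2\qquad(T=0),\;} \tag{18}
$$

with the integral understood as the limit $\eta\to0$. The area of the line, integrated over $\omega>\Omega_-$, measures the condensate fraction. It depends neither on the quasiparticle damping nor on the direction of observation.

### Any temperature below $T_c$

Here we need only the Josephson relation [16] for the static normal and anomalous functions of an interacting gas:

$$
-G_p(0)\simeq F_p(0)\simeq\frac{n_0m}{n_sp^2},\qquad p\to0, \tag{19}
$$

where $n_s$ is the superfluid density.

Let $\tilde Z=Z|_{q_1}-Z|_{q_2}$ be the difference between two directions of observation. The term $\sum_pF_p^2$ cancels in the corresponding difference of Eq. (16). The right side becomes $(\pi/2)[X(q_1)-X(q_2)]$, where $X(q)=\sum_pF_p(i\eta)F_{p+q}(i\eta)$.

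The functions $F$ and $-G$ are half the difference and half the sum of the susceptibilities of the two quadratures of $\psi$. Each susceptibility is positive and decreases with $\eta$. Thus $|F_p(i\eta)|\le|G_p(0)|=O(p^{-2})$.

This bound allows us to take first $\eta\to0$ and then, after rescaling $p$ by $q$, the limit $q\to0$ under the integral. Since $\sum_pp^{-2}|{\bf p}+{\bf q}|^{-2}=1/(8q)$, we obtain

$$
\boxed{\;\int_0^\infty\frac{d\nu}{\nu}\,\big[\tilde Z''(\nu)-\tilde Z''(-\nu)\big]\simeq\frac{\pi m^2}{16}\Big(\frac{n_0}{n_s}\Big)^2\Big(\frac1{q_1}-\frac1{q_2}\Big).\;} \tag{20}
$$

The relative error vanishes as $q_1,q_2\to0$ at a fixed ratio. Neither the temperature, the sound velocity nor any relaxation time enters explicitly.

A condensate of exciton pairs, with a gapped single-exciton spectrum, would also produce a line. Its $F_p(0)$ would be bounded, however, and the $1/q$ term in Eq. (20) would be absent.

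## 4. Dilute exciton gas

### Weak illumination

For comparison with Ref. 4 we use the Green's function adopted there:

$$
F_p(\nu)=\frac{\zeta}{\epsilon_p^2-(\nu+i\Gamma/2)^2},\qquad \epsilon_p^2=\Big(\frac{p^2}{2m}+\zeta\Big)^2-\zeta^2 .
$$

Here $\zeta=4\pi an_0/m$, $a$ is the scattering length, and $\Gamma\ll|\nu|$ is the inverse lifetime of a quasiparticle of energy $|\nu|$. For $\nu>0$, partial fractions in $p^2$ give

$$
F(R,\nu)=\frac{m\zeta}{E}\,\frac{e^{ip_+R}-e^{-p_-R}}{4\pi R},\qquad
p_\pm^2=2m(E\mp\zeta),\qquad E^2=\zeta^2+(\nu+i\Gamma/2)^2 . \tag{21}
$$

To first order in $\Gamma$, $p_+=p_L+i/(2\ell)$. Here $\epsilon(p_L)=|\nu|$, the mean free path is $\ell=v_g/\Gamma$, and the group velocity is $v_g=p_LE/(m|\nu|)$. Below we put $\Gamma=0$ in $E$.

For $p_L\ell\gg1$ the integral $\Psi$ is dominated by $|F|^2\propto e^{-R/\ell}/R^2$. The integrand of $\Phi$ oscillates, so $\Phi$ is smaller by a factor of order $1/(p_L\ell)$. Averaging $\cos{\bf qR}$ over directions, we find for either sign of $\nu$

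$$
Z'(\nu)\simeq-N(\nu)\,\Psi_0\,\chi(q\ell),\qquad
\Psi_0=\frac{m\,p_L\,\zeta^2}{4\pi\Gamma|\nu|E},\qquad
\chi(x)=1+\frac{\arctan x}{x}. \tag{22}
$$

Let $N_L=N(|\nu|)$. The table gives the observable signal in units of $\Psi_0$.

| | $\omega<\Omega_-$ | $\omega>\Omega_-$ |
|---|---|---|
| Ref. 4, Eq. (41) | $2(N_L+1)^2+N_L^2$ | $(N_L+1)^2+2N_L^2$ |
| Eq. (22) | $(N_L+1)\,\chi(q\ell)$ | $-N_L\,\chi(q\ell)$ |

The two agree for $T=0$, $\omega<\Omega_-$ and $q\ell\ll1$. In general the signal is linear in $N_L$, and the areas of the dip and the peak are in the ratio $e^{-|\nu|/T}$.

The sign has a simple explanation. For $\omega<\Omega_-$ the light creates quasiparticles, which then luminesce at $\Omega_-+|\nu|$. For $\omega>\Omega_-$ it removes thermal quasiparticles. These would otherwise have enhanced the luminescence at $\Omega_--|\nu|$ through the factor $N_L+1$.

The function $\chi$ falls from 2 to 1 as $q\ell$ grows. The exchange of the two phonons therefore matters only for $q\ell\lesssim1$, a much stronger condition than the $q\ll p_L$ used in Ref. 4. It produces a forward cone of angular width $\sim1/(k\ell)$, from which $\ell$ can be measured.

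At $T=0$ and $\nu>0$ the expression (22) vanishes, and $Z=\Phi$. This case provides a check of Eq. (18). For $\Gamma\to0$, the direct part of $\Phi$ follows from Eq. (21):

$$
{\rm Re}\,\Phi_{\rm dir}=\frac{m^2\zeta^2}{4\pi E^2}\,{\rm Re}\Big[\frac{i}{2p_+}+\frac1{2p_-}-\frac{2}{p_--ip_+}\Big]
=-\frac{m^2\zeta^2(E+2\zeta)}{8\pi p_-E^3}. \tag{23}
$$

This is the term obtained in Eq. (26) of Ref. 4 and discarded there as small. With $s=E/\zeta$ and $c_s^2=\zeta/m$,

$$
\int_0^\infty{\rm Re}\,\Phi_{\rm dir}\,d\nu=-\frac{m^2c_s}{8\sqrt2\,\pi}\int_1^\infty\frac{(s+2)\,ds}{s^2(s+1)\sqrt{s-1}}=-\frac{m^2c_s}{16}.
$$

The last integral equals $\pi/\sqrt2$, as is seen from $(s+2)/[s^2(s+1)]=2/s^2-1/s+1/(s+1)$. This agrees with Eq. (18) for $n_0=n$.

### Strong illumination

Outside the forward cone, the model of independently damped Bogoliubov quasiparticles can be solved for any $\gamma/\Gamma$ and to all orders in the resonant coupling (Appendix B). The area of the line is $\lambda^2Z'$, with

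$$
Z'=\begin{cases}
-\dfrac{N_L\Psi_0}{\sqrt{1+2\lambda^2u_L^2/\gamma\Gamma}}, & \omega>\Omega_-,\\[3mm]
\dfrac{(N_L+1)\Psi_0}{\sqrt{1-2\lambda^2v_L^2/\gamma\Gamma}}, & \omega<\Omega_-,
\end{cases} \tag{24}
$$

where $u_L^2,\,v_L^2=(E/|\nu|\pm1)/2$.

As $\lambda\to0$, this reproduces Eq. (22) at $q\ell\gg1$ by a method that uses neither the contour expansion nor the limit $\gamma\to0$. At higher intensity the area of the dip grows only as $\sqrt I$.

The peak diverges at $2\lambda^2v_L^2=\gamma\Gamma$, the threshold for parametric generation of quasiparticle–phonon pairs. Unlike the photon–phonon instability of Ref. 8, this one requires the exciton interaction, since $v_L=0$ in an ideal gas.

## 5. Conditions of experimental observation

Take the Cu$_2$O parameters of Ref. 4: $m=2.7m_e$, $n=10^{19}$ cm$^{-3}$, $\zeta(0)=2.5$ meV and $T_c\simeq50$ K. At $T=30$ K and $|\nu|=2.5$ meV we have $N_L\simeq0.61$.

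Outside the cone, Eq. (22) gives $Z'/\Psi_0\simeq+1.6$ for $\omega<\Omega_-$ and $-0.6$ for $\omega>\Omega_-$. The values of Ref. 4 are $+5.6$ and $+3.4$. The magnitudes are comparable, so the detectability estimates made there keep their order of magnitude. The reversal of sign when $\omega$ is tuned through $\Omega_-$ is a test that needs no calibration.

For the same parameters, $v_g\simeq1.6\times10^6$ cm/s. With $\Gamma^{-1}\ge10^{-11}$ s and $k\simeq3\times10^5$ cm$^{-1}$ in the crystal, $k\ell\gtrsim5$. Most directions of observation therefore lie outside the cone.

The sum rules are more demanding:

- They need $\lambda^2$ to be known. The detector efficiency cancels, because $\lambda^2Z'/n$ is the ratio of the area of the line to that of the whole luminescence band.
- The phonon damping and dispersion must be small compared with the exciton relaxation rates at the detunings that dominate the integrals.
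- In a dilute gas, the dip entering Eq. (18) is weaker than the peak by a factor of order $1/(p_L\ell)$.

We have not established that existing samples meet these conditions.

## 6. Conclusions

The observable line at $2\Omega_--\omega$ is given by Eqs. (8) and (9) for any exciton interaction and any temperature, under the clustering assumption of Section 2. Its amplitude is the product of the causal and retarded anomalous functions. It is a peak for $\omega<\Omega_-$, and it necessarily turns into a dip somewhere at $\omega>\Omega_-$.

The experiment proposed in Refs. 3 and 4 to detect a condensate can therefore also measure it. Equation (18) gives $n_0/n$ at zero temperature, Eq. (20) gives $n_0/n_s$ throughout the condensed phase, and Eq. (13) gives the temperature. None of these relations requires the gas to be dilute. For a dilute gas, Eqs. (22) and (24) replace the earlier expression for the observable intensity, and add its dependence on angle and on incident power.

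## Appendix A. Terms that do not contribute to the line

Number the exciton operators in Eq. (6) from 1 to 4 in the order written. Operators 1 and 2 belong to the vertices of the detected photon, and 3 and 4 to those of the incident light. The phonon lines join 1–2 and 3–4 in the direct term, and 1–4 and 2–3 in the exchange term.

Let $y_1,y_2$ be the phonon frequencies, measured from $\omega_0^s$. The phonon propagators are combinations of $1/(y\pm i\gamma)$. Frequency conservation at the vertices gives the exciton frequencies

$$
E_{1,2}=\nu'+y,\qquad E_{3,4}=\nu+y,
$$

where $y$ refers to the phonon line attached to the vertex in question.

If each $y$ is integrated freely against a regular function, the limit $\gamma\to0$ is finite. A structure of width $\gamma$ therefore requires a further constraint on $y_1$ and $y_2$. Under the clustering assumption, only disconnected correlators can supply one. The possibilities are as follows.

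**(a) The fully connected correlator.** It imposes no constraint. Its direct part includes the drift of the luminescence spectrum caused by exciton loss and heating in the beam. This drift grows with the exposure time, which we take to be a large fixed multiple of $1/\gamma$. It is smooth in $\nu'$ and belongs to the background.

**(b) Terms containing a factor $\sqrt{n_0}$.** The corresponding $E_j$ vanishes. This fixes the attached phonon at $y=-\nu$ or $y=-\nu'$, far from its pole. The other phonon frequency is either fixed in the same way or integrated freely. These terms have narrow structure only at $\nu'=0$ or $\nu'=\nu$.

**(c) The pairing (12)(34).** In the direct term it cancels between the two branches of the contour. In the exchange term it imposes $y_1=y_2$, which gives a factor $1/\gamma$ with no dependence on $\Delta/\gamma$. This is luminescence stimulated by the phonons accumulated in the beam, and it is background.

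**(d) The pairing (14)(23).** It imposes $y_1-y_2=\nu-\nu'$ in the direct term and $\nu'=\nu$ in the exchange term. The resulting structure lies at the incident frequency, a distance $2|\nu|$ from the line.

**(e) The pairing (13)(24).** It imposes $E_1+E_3=0$, that is, $y_1+y_2=-\Delta$, in both terms. The phonon poles pinch at $\Delta=0$. This is the contribution evaluated in Section 2.

## Appendix B. Dilute gas in a strong beam

Write $Q_p=u_p\beta_p-v_p\beta_{-p}^+$. Each quasiparticle mode relaxes at the rate $\Gamma$ to its thermal occupation, and the condensate density and the temperature are held fixed. We assume that $\Gamma$, $\gamma$, $\lambda u_L$ and the power-broadened width are small compared with $|\nu|$, and keep only resonant terms.

The system then splits into independent pairs, each made of one quasiparticle $\beta$ and one phonon $b$. In the rotating frame,

$$
H=\xi\beta^+\beta+g(\beta b^++{\rm H.c.}),\quad g=\lambda u_L\qquad(\nu>0),
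$$

$$
H=\xi\beta^+\beta+g(\beta^+b^++{\rm H.c.}),\quad g=\lambda v_L\qquad(\nu<0),
$$

where $\xi=\epsilon_p-|\nu|$. Below, the upper sign refers to $\nu>0$ and the lower sign to $\nu<0$.

Put $\kappa=\Gamma/2+\gamma$. Let $P=\langle b^+\beta\rangle$ for $\nu>0$ and $P=\langle b\beta\rangle$ for $\nu<0$. The equations for $P$ and the occupation numbers $n_\beta,n_b$ are closed:

$$
\dot n_\beta=-\Gamma(n_\beta-N_L)\mp j,\qquad \dot n_b=-2\gamma n_b+j,\qquad j=\pm2g\,{\rm Im}P,
$$

$$
\dot P=-(\kappa+i\xi)P\pm igD .
$$

Here $D=n_\beta-n_b$ for $\nu>0$, and $D=1+n_\beta+n_b$ for $\nu<0$.

In the steady state $j=2g^2\kappa D/(\kappa^2+\xi^2)$. Using $1/\Gamma+1/(2\gamma)=\kappa/(\gamma\Gamma)$, we find

$$
n_\beta-N_L=-\frac{N(\nu)}{\Gamma}\,\frac{2g^2\kappa}{\xi^2+\kappa^2\,(1\pm2g^2/\gamma\Gamma)} . \tag{25}
$$

For $\nu<0$ the steady state exists for all $\xi$ if $2g^2<\gamma\Gamma$.

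The luminescence near $\nu'=-\nu$ has the weight $v_L^2(n_\beta+1)$ for $\nu>0$ and $u_L^2n_\beta$ for $\nu<0$. The phonon emitted together with the detected photon is coupled by the beam to the exciton of momentum ${\bf p}+{\bf q}$. Terms in which this phonon is also resonant are spread over an interval of order $v_gq$. They belong to the background when $v_gq$ is large compared with the width of the distribution (25).

The area of the line is therefore obtained by integrating Eq. (25) over $\xi$, with the weight $v_L^2$ or $u_L^2$ and the density of states $\rho=mp_L|\nu|/(2\pi^2E)$:

$$
\lambda^2Z'=-\lambda^2N(\nu)\,\frac{2\pi\rho\,u_L^2v_L^2}{\Gamma}\,\frac1{\sqrt{1\pm2g^2/\gamma\Gamma}} .
$$

Since $u_L^2v_L^2=\zeta^2/(4\nu^2)$, we have $2\pi\rho\,u_L^2v_L^2/\Gamma=\Psi_0$, and Eq. (24) follows.

## References

1. S. A. Moskalenko and D. W. Snoke, *Bose–Einstein Condensation of Excitons and Biexcitons* (Cambridge University Press, 2000).
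2. H. Shi, G. Verechaka, and A. Griffin, Phys. Rev. B **50**, 1119 (1994).
3. Yu. E. Lozovik and A. V. Poushnov, arXiv:cond-mat/9803318.
4. Yu. E. Lozovik and A. V. Poushnov, Zh. Éksp. Teor. Fiz. **115**, 1353 (1999) [JETP **88**, 747 (1999)]; arXiv:cond-mat/9905347.
5. B. Laikhtman, Europhys. Lett. **43**, 53 (1998).
6. Yu. E. Lozovik and I. V. Ovchinnikov, Pis'ma Zh. Éksp. Teor. Fiz. **74**, 318 (2001); **75**, 603 (2002).
7. J. Ye, T. Shi, L. Jiang, and C. P. Sun, arXiv:0802.1065.
8. H. K. Avetissian, A. K. Avetissian, G. F. Mkrtchian, and B. R. Avchyan, arXiv:1704.01558.
9. R. D. Ivanovskikh, I. L. Kurbakov, N. A. Asriyan, and Yu. E. Lozovik, arXiv:2409.16771.
10. L. V. Keldysh, Sov. Phys. JETP **20**, 1018 (1965).
11. C. A. Marx, U. Harbola, and S. Mukamel, arXiv:0711.2094.
12. M. Altarelli and D. Y. Smith, Phys. Rev. B **9**, 1290 (1974).
13. S. Stringari, arXiv:cond-mat/9311024.
14. J. Gavoret and P. Nozières, Ann. Phys. (N.Y.) **28**, 349 (1964).
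15. N. Dupuis, arXiv:0907.2779.
16. B. D. Josephson, Phys. Lett. **21**, 608 (1966); P. C. Hohenberg and P. C. Martin, Ann. Phys. (N.Y.) **34**, 291 (1965); M. Holzmann and G. Baym, arXiv:cond-mat/0703755.
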